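# Regularized Diffusion Adaptation via a Single Energy Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** This work gives a short proof of the mean-square-error theorem of Vlaski, Vandenberghe and Sayed for diffusion learning with smoothed, non-differentiable regularizers. The theorem states that every agent settles within $O(\mu)$ of the minimizer of the smoothed cost, provided that the step-size $\mu$ and the smoothing parameter $\delta$ satisfy $\delta=\mu^{1/2-\kappa}$ with $1/4<\kappa<1/2$. We derive it from one scalar inequality in which $\delta$ does not appear, in place of a coupled system of perturbation bounds. The assumptions are unchanged, and the conclusion holds for all $\mu\le\delta\le1$. This range includes proximal diffusion, which is shown to settle within $O(\mu)$ of the minimizer of the original, non-smooth cost.

## I. Introduction

Diffusion strategies allow a network of agents to minimize an aggregate cost from streaming data, using only exchanges between neighbors. When the cost contains non-smooth regularizers, the strategy of [1] replaces them by smooth approximations. The gradients of these approximations become steep as the approximation improves, and the stochastic gradient of the risk enters inside their argument. Both effects complicate a perturbation analysis. This article shows that one use of co-coercivity removes both, after which the network can be analyzed like a single stochastic-gradient recursion.

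*Notation:* Boldface letters are random, $|\cdot|$ is the Euclidean norm on $\mathbb R^M$, and $\mathrm{col}\{x_k\}$ stacks $x_1,\dots,x_N\in\mathbb R^M$. The letter $C$ denotes a finite constant that may change between occurrences. It depends on the problem data, but never on $\mu$, $\delta$ or the time $i$.

### A. Problem Formulation

The $N$ agents combine their iterates through a non-negative, primitive matrix $A=[a_{\ell k}]$ whose columns sum to one. Primitivity holds, in particular, for a strongly-connected network with at least one self-loop. By the Perron–Frobenius theorem [2], there is a vector $p$ with

$$Ap=p,\qquad \mathbb 1^{\mathsf T}p=1,\qquad p_k>0,\tag{1}$$

and $A^j\to p\mathbb 1^{\mathsf T}$ at a geometric rate.

Agent $k$ holds a differentiable risk $J_k$, accessible through a stochastic gradient $\widehat{\nabla J}_k$, and a regularizer $R_k$ with smooth approximation $R_k^\delta$. The original and smoothed problems have the solutions

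$$w^o=\arg\min_w\sum_{k=1}^Np_k\{J_k(w)+R_k(w)\},\qquad w^o_\delta=\arg\min_w\sum_{k=1}^Np_k\{J_k(w)+R^\delta_k(w)\}.\tag{2}$$

The main result of [1, Theorem 3] concerns the iterates $\boldsymbol w_{k,i}$ of recursion (10) below. For $\delta=\mu^{1/2-\kappa}$ with $1/4<\kappa<1/2$, and for sufficiently small $\mu$,

$$\limsup_{i\to\infty}\ \mathbb E\,|w^o_\delta-\boldsymbol w_{k,i}|^2=O(\mu).\tag{3}$$

### B. Related Works in the Literature

The only earlier proof of (3) known to us is the one in [1], which follows the method of [3]. It introduces a centralized reference recursion, passes to a Jordan basis of $A$, and establishes six perturbation bounds. These are assembled into a $2\times2$ matrix recursion with twenty auxiliary constants, whose stability and steady state are then examined. The Lipschitz constant $1/\delta$ enters the perturbation bounds and restricts the choice of $\delta$.

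For smooth costs, the work [4] couples a descent recursion with a consensus recursion. The work [5] simplifies the analysis by proving contraction to a fixed point and bounding the bias of that point separately. Both rely on symmetric weights and convex local costs, and neither treats a noisy gradient inside a second nonlinear step. Proximal diffusion was analyzed in [6] for regularizers with bounded subgradients.

Our tools have known origins. The smoothing is due to Nesterov [7]. Completing a square, so that only subgradients at the minimizer remain, is done for single-agent stochastic proximal splitting in [8], the closest precedent for Step 1 of Appendix D. Perron-weighted norms are standard on directed graphs [9], as is adding a disagreement term to a Lyapunov function (see, e.g., [10]). Our disagreement term uses the norm construction of Rota and Strang [11]. Lemma 3 is a dissipation inequality of the kind used for optimization algorithms in [12], [13].

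### C. Contributions

We establish (3) from two one-step inequalities. The first says that, for a suitable energy, a local update followed by combination behaves like a single-agent update and also dissipates disagreement. The second says that the gradient of each smoothed regularizer can be frozen at $w_\delta^o$ at a cost of order $\mu^2$. No reference recursion, change of basis or matrix recursion is needed, and no result of [1] is invoked. The conditions are those of [1].

**Assumption 1 (Lipschitz gradients).** For all $k,x,y$, we have $|\nabla J_k(x)-\nabla J_k(y)|\le\lambda_U|x-y|$.

**Assumption 2 (Strong convexity).** For some $\lambda_L>0$ and all $x,y$,

$$(x-y)^{\mathsf T}\sum_{k=1}^Np_k\big(\nabla J_k(x)-\nabla J_k(y)\big)\ge\lambda_L|x-y|^2.\tag{4}$$

The individual risks need not be convex.

**Assumption 3 (Regularizers).** Each $R_k:\mathbb R^M\to\mathbb R\cup\{+\infty\}$ is closed, proper and convex, and the optimality condition at $w^o$ holds:

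$$\sum_{k=1}^Np_k\{\nabla J_k(w^o)+r_k^o\}=0\quad\text{for some } r_k^o\in\partial R_k(w^o).\tag{5}$$

Condition (5) adds nothing to the setting of [1]. It is automatic for the real-valued regularizers with which that problem is posed [14, Theorem 23.8], and the same vectors $r_k^o$ appear in [1, Theorem 2]. Section IV-B treats degenerate constraints for which (5) fails.

## II. Algorithm Formulation

### A. The Smooth Approximation

Let $R_k^\star(u)=\sup_w\{w^{\mathsf T}u-R_k(w)\}$ be the conjugate of $R_k$. Let $d_k$ be a proximity function: it is continuous and $1$-strongly convex on a closed convex set containing $\operatorname{dom}R_k^\star$, and $d_k(u)\ge\frac12|u|^2$. Define

$$R_k^\delta(w)\triangleq\max_{u\in\operatorname{dom}R_k^\star}\{w^{\mathsf T}u-R_k^\star(u)-\delta d_k(u)\}.\tag{6}$$

**Lemma 1 (Co-coercivity [7]).** *The function $R_k^\delta$ is convex and differentiable, $\nabla R_k^\delta(w)$ is the maximizer in (6), and*

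$$(x-y)^{\mathsf T}\big(\nabla R_k^\delta(x)-\nabla R_k^\delta(y)\big)\ge\delta\,|\nabla R_k^\delta(x)-\nabla R_k^\delta(y)|^2.\tag{7}$$

*Proof:* Appendix A. ∎

### B. Accuracy of the Approximation

The smoothed cost is differentiable and strongly convex. Hence $w_\delta^o$ is well defined, and

$$\sum_{k=1}^Np_k\{\nabla J_k(w^o_\delta)+r_k\}=0,\qquad r_k\triangleq\nabla R_k^\delta(w_\delta^o).\tag{8}$$

**Lemma 2 (Bounds at the minimizer).** *It holds that*

$$\lambda_L|w^o_\delta-w^o|^2+\frac\delta2\sum_{k=1}^Np_k|r_k|^2\le\delta\sum_{k=1}^Np_kd_k(r_k^o).\tag{9}$$

*In particular, $|w_\delta^o|\le C$ and $|r_k|\le C$ for all $0<\delta\le1$.*

*Proof:* Appendix B. ∎

Up to a constant factor, (9) also occurs in the proof of [1, Theorem 2], where only the first term on the left is retained. The second term shows that the smoothed gradients stay bounded at the one point where we need them.

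### C. Regularized Diffusion Strategy

Starting from iterates with $\mathbb E|\boldsymbol w_{k,0}|^2<\infty$, the algorithm of [1] computes

$$\begin{aligned}
\boldsymbol\phi_{k,i}&=\boldsymbol w_{k,i-1}-\mu\widehat{\nabla J}_k(\boldsymbol w_{k,i-1}),\\
\boldsymbol\psi_{k,i}&=\boldsymbol\phi_{k,i}-\mu\nabla R_k^\delta(\boldsymbol\phi_{k,i}),\\
\boldsymbol w_{k,i}&=\sum_{\ell=1}^Na_{\ell k}\boldsymbol\psi_{\ell,i}.
\end{aligned}\tag{10}$$

## III. Convergence Analysis

### A. Network Energy

For network vectors $x=\mathrm{col}\{x_k\}$ and $y=\mathrm{col}\{y_k\}$, we use the weighted inner product and norm

$$\langle x,y\rangle\triangleq\sum_{k=1}^Np_kx_k^{\mathsf T}y_k,\qquad\|x\|^2\triangleq\langle x,x\rangle.$$

The combination step is multiplication by $B\triangleq A^{\mathsf T}\otimes I_M$. The matrix $\Pi\triangleq\mathbb 1p^{\mathsf T}\otimes I_M$ replaces every block by the weighted average of the blocks. In this inner product, it is the orthogonal projection onto vectors with equal blocks, and $B\Pi=\Pi B=\Pi$. We write $x_\perp\triangleq x-\Pi x$ for the disagreement.

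**Lemma 3 (Energy inequality).** *There exist a continuous function $V$ and a constant $c>0$, determined by $A$, such that $\|x\|^2\le V(x)\le2\|x\|^2$ and, for all $x,y$,*

$$V\big(B(x-y)\big)\le V(x)-2\langle x,y\rangle+\tfrac32\|y\|^2-c\|x_\perp\|^2.\tag{11}$$

*Proof:* Appendix C. ∎

Relation (11) is the network counterpart of expanding $|x-y|^2$. Its last term will absorb every error caused by disagreement.

### B. Mean-Square-Error Bounds

Let $\mathcal F_{i-1}$ be the $\sigma$-field generated by all iterates up to time $i-1$. The noise model is again that of [1].

**Assumption 4 (Gradient noise).** The noise $\boldsymbol s_{k,i}\triangleq\widehat{\nabla J}_k(\boldsymbol w_{k,i-1})-\nabla J_k(\boldsymbol w_{k,i-1})$ satisfies

$$\mathbb E[\boldsymbol s_{k,i}\mid\mathcal F_{i-1}]=0,\qquad\mathbb E\big[|\boldsymbol s_{k,i}|^2\mid\mathcal F_{i-1}\big]\le\beta^2|\boldsymbol w_{k,i-1}|^2+\sigma^2.$$

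We collect the errors in $\boldsymbol e_i\triangleq\mathrm{col}\{\boldsymbol w_{k,i}-w_\delta^o\}$.

**Lemma 4 (Mean-square-error recursion).** *Under Assumptions 1–4, there is a constant $C_0>0$, independent of $\mu$, $\delta$ and $i$, such that for all $0<\mu\le\delta\le1$,*

$$\mathbb E[V(\boldsymbol e_i)\mid\mathcal F_{i-1}]\le V(\boldsymbol e_{i-1})-2\mu\lambda_L\|\boldsymbol e_{i-1}\|^2+C_0\mu^2\big(1+\|\boldsymbol e_{i-1}\|^2\big).\tag{12}$$

*Proof:* Appendix D. ∎

**Theorem 1.** *Let Assumptions 1–4 hold, and let $0<\mu\le\min\{1,\lambda_L/C_0,1/\lambda_L\}$. For every $\delta\in[\mu,1]$, every agent $k$ and every $i\ge0$,*

$$p_k\,\mathbb E|w_\delta^o-\boldsymbol w_{k,i}|^2\le2\Big(1-\frac{\mu\lambda_L}2\Big)^i\,\mathbb E\|\boldsymbol e_0\|^2+\frac{2C_0}{\lambda_L}\,\mu.\tag{13}$$

*In particular, (3) holds for $\delta=\mu^{1/2-\kappa}$ with $1/4<\kappa<1/2$.*

*Proof:* Since $C_0\mu\le\lambda_L$ and $\|x\|^2\ge V(x)/2$, relation (12) gives

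$$\mathbb EV(\boldsymbol e_i)\le\Big(1-\frac{\mu\lambda_L}2\Big)\mathbb EV(\boldsymbol e_{i-1})+C_0\mu^2.$$

Iterating this bound and using $p_k|w_\delta^o-\boldsymbol w_{k,i}|^2\le V(\boldsymbol e_i)$ yields (13). The last claim follows because $\mu\le\mu^{1/2-\kappa}\le1$. ∎

## IV. Application: Proximal Diffusion and Constraints

### A. Proximal Diffusion

Combining (9) and (13), we obtain for small $\mu$ and $\mu\le\delta\le1$:

$$\limsup_{i\to\infty}\ \mathbb E|w^o-\boldsymbol w_{k,i}|^2=O(\delta).$$

In the range covered by [1], $\delta$ exceeds $\mu^{1/4}$. We may instead take $\delta=\mu$, which gives an error of $O(\mu)$ relative to the non-smooth solution. For $d_k=\frac12|\cdot|^2$, this choice turns the middle step of (10) into $\boldsymbol\psi_{k,i}=\mathrm{prox}_{\mu R_k}(\boldsymbol\phi_{k,i})$. Proximal diffusion therefore attains $O(\mu)$ even when the regularizers differ across agents and have unbounded subgradients.

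### B. Degenerate Constraints

This subsection is not needed for Theorem 1. When the regularizers encode constraints, such as two tangent discs, the vectors in (5) may not exist. The bound (3) survives on a range that still contains that of [1].

**Proposition 1.** *Replace (5) by the requirement that some $\bar w$ satisfy $R_k(\bar w)<\infty$ for all $k$. Then (3) holds for small $\mu$, uniformly over $\sqrt\mu\le\delta\le1$.*

*Proof:* Appendix E. ∎

## Appendix A: Proof of Lemma 1

The function $f=R_k^\star+\delta d_k$ is closed, proper and $\delta$-strongly convex. Thus (6) has a unique maximizer $u(w)$, and for all $v$,

$$w^{\mathsf T}u(w)-f(u(w))\ge w^{\mathsf T}v-f(v)+\tfrac\delta2|u(w)-v|^2.$$

Adding the cases $(w,v)=(x,u(y))$ and $(w,v)=(y,u(x))$ gives $(x-y)^{\mathsf T}(u(x)-u(y))\ge\delta|u(x)-u(y)|^2$.

The subgradients of the convex function $R_k^\delta=f^\star$ at $w$ are exactly the maximizers in (6) [14, Theorem 23.5]. A convex function with a unique subgradient at a point is differentiable there [14, Theorem 25.1]. Hence $\nabla R_k^\delta=u$.

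## Appendix B: Proof of Lemma 2

Since $r_k^o\in\partial R_k(w^o)$, the supremum defining $R_k^\star(r_k^o)$ is attained at $w^o$. Therefore $r_k^o\in\operatorname{dom}R_k^\star$ and

$$R_k^\star(r_k)-R_k^\star(r_k^o)\ge(w^o)^{\mathsf T}(r_k-r_k^o).$$

Since $r_k$ is the maximizer in (6) at $w_\delta^o$,

$$(w_\delta^o)^{\mathsf T}(r_k-r_k^o)\ge R_k^\star(r_k)-R_k^\star(r_k^o)+\delta\{d_k(r_k)-d_k(r_k^o)\}.$$

We add these inequalities, average with weights $p_k$, and apply (5), (8) and (4):

$$\delta\sum_kp_k\{d_k(r_k)-d_k(r_k^o)\}\le(w_\delta^o-w^o)^{\mathsf T}\sum_kp_k(r_k-r_k^o)\le-\lambda_L|w_\delta^o-w^o|^2.$$

The bound $d_k(r_k)\ge\frac12|r_k|^2$ now gives (9).

## Appendix C: Proof of Lemma 3

By Jensen's inequality and $Ap=p$, we have $\|Bx\|^2\le\sum_{k,\ell}p_ka_{\ell k}|x_\ell|^2=\|x\|^2$. Hence

$$\|B(x-y)\|^2\le\|x\|^2-2\langle x,y\rangle+\|y\|^2.\tag{14}$$

Choose $K>0$ and $0<\rho<1$ such that $\|(B^j-\Pi)x\|\le K\rho^j\|x\|$ for all $j\ge0$, and define the seminorm

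$$S(x)\triangleq\theta\sup_{j\ge0}\rho^{-j}\|(B^j-\Pi)x\|,\qquad\theta^2\triangleq\frac{1-\rho}{2K^2}.$$

It satisfies $S(Bx)\le\rho S(x)$ and $\theta^2\|x_\perp\|^2\le S(x)^2\le\frac{1-\rho}2\|x\|^2$. With $c\triangleq(1-\rho)\theta^2$, convexity of the square gives

$$S\big(B(x-y)\big)^2\le\big(\rho S(x)+S(y)\big)^2\le\rho S(x)^2+\frac{S(y)^2}{1-\rho}\le S(x)^2-c\|x_\perp\|^2+\tfrac12\|y\|^2.$$

Adding (14) proves the lemma with $V(x)\triangleq\|x\|^2+S(x)^2$.

## Appendix D: Proof of Lemma 4

Write $\boldsymbol e=\boldsymbol e_{i-1}$ and $r=\mathrm{col}\{r_k\}$, and set

$$\boldsymbol g=\mathrm{col}\{\widehat{\nabla J}_k(\boldsymbol w_{k,i-1})\},\qquad\boldsymbol y=\boldsymbol g+\mathrm{col}\{\nabla R_k^\delta(\boldsymbol\phi_{k,i})\},\qquad\boldsymbol h=\boldsymbol g+r.$$

Thus $\boldsymbol y$ is the actual update direction, and $\boldsymbol h$ is its version with the regularizer gradients frozen at $w_\delta^o$. Since $B$ fixes vectors with equal blocks, (10) reads $\boldsymbol e_i=B(\boldsymbol e-\mu\boldsymbol y)$.

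*Step 1: Freezing the regularizers.* The blocks of $\boldsymbol e-\mu\boldsymbol g$ are $\boldsymbol\phi_{k,i}-w_\delta^o$. The blocks of $\boldsymbol y-\boldsymbol h$ are $\nabla R_k^\delta(\boldsymbol\phi_{k,i})-\nabla R_k^\delta(w_\delta^o)$. By (7),

$$\langle\boldsymbol e-\mu\boldsymbol g,\boldsymbol y-\boldsymbol h\rangle\ge\delta\|\boldsymbol y-\boldsymbol h\|^2.\tag{15}$$

Since $\delta\ge\mu$ and $\boldsymbol g+\boldsymbol y-\boldsymbol h=\boldsymbol y-r$, it follows that

$$\langle\boldsymbol e,\boldsymbol y\rangle\ge\langle\boldsymbol e,\boldsymbol h\rangle+\mu\langle\boldsymbol y-r,\boldsymbol y-\boldsymbol h\rangle.$$

We apply (11) to the pair $(\boldsymbol e,\mu\boldsymbol y)$ and insert this bound. The resulting coefficient of $\mu^2$ is

$$\begin{aligned}
\tfrac32\|\boldsymbol y\|^2-2\langle\boldsymbol y-r,\boldsymbol y-\boldsymbol h\rangle&=2\|\boldsymbol h+r\|^2-2\langle\boldsymbol h,r\rangle-\tfrac12\|\boldsymbol y-2(\boldsymbol h+r)\|^2\\
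&\le3\|\boldsymbol h\|^2+3\|r\|^2.
\end{aligned}$$

Therefore, for every realization of the noise,

$$V(\boldsymbol e_i)\le V(\boldsymbol e)-2\mu\langle\boldsymbol e,\boldsymbol h\rangle-c\|\boldsymbol e_\perp\|^2+3\mu^2\big(\|\boldsymbol h\|^2+\|r\|^2\big).\tag{16}$$

*Step 2: Averaging the noise.* Let $m(x)\triangleq\mathrm{col}\{\nabla J_k(w_\delta^o+x_k)+r_k\}$. This map is $\lambda_U$-Lipschitz in $\|\cdot\|$. Moreover, $\Pi m(0)=0$ by (8), and $\|m(0)\|\le C$ by Lemma 2. Assumption 4 and Lemma 2 give

$$\mathbb E[\boldsymbol h\mid\mathcal F_{i-1}]=m(\boldsymbol e),\qquad\mathbb E\big[\|\boldsymbol h\|^2+\|r\|^2\mid\mathcal F_{i-1}\big]\le C(1+\|\boldsymbol e\|^2).\tag{17}$$

By (4) and $\Pi m(0)=0$, we have $\langle\Pi x,m(\Pi x)\rangle\ge\lambda_L\|\Pi x\|^2\ge\lambda_L(\|x\|^2-\|x\|\|x_\perp\|)$. Consequently,

$$\begin{aligned}
\langle x,m(x)\rangle&=\langle\Pi x,m(\Pi x)\rangle+\langle\Pi x,m(x)-m(\Pi x)\rangle+\langle x_\perp,m(x)\rangle\\
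&\ge\lambda_L\|x\|^2-\|x_\perp\|\big\{(\lambda_L+2\lambda_U)\|x\|+\|m(0)\|\big\}.
\end{aligned}\tag{18}$$

Taking conditional expectations in (16), we arrive at

$$\begin{aligned}
\mathbb E[V(\boldsymbol e_i)\mid\mathcal F_{i-1}]\le{}&V(\boldsymbol e)-2\mu\lambda_L\|\boldsymbol e\|^2+C\mu^2(1+\|\boldsymbol e\|^2)\\
&+2\mu C(1+\|\boldsymbol e\|)\|\boldsymbol e_\perp\|-c\|\boldsymbol e_\perp\|^2.
\end{aligned}$$

The second line is at most $\mu^2C^2(1+\|\boldsymbol e\|)^2/c$, which proves (12).

## Appendix E: Proof of Proposition 1

We keep the notation of Appendix D and first find a substitute for Lemma 2. In (6), compare the maximizer $r_k$ with a fixed point of $\operatorname{dom}R_k^\star$, and use $R_k^\star(r_k)\ge\bar w^{\mathsf T}r_k-R_k(\bar w)$. This gives

$$\delta d_k(r_k)\le(w_\delta^o-\bar w)^{\mathsf T}r_k+C(1+|w_\delta^o|).$$

Averaging with weights $p_k$ and applying (8) and (4),

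$$\lambda_L|w_\delta^o-\bar w|^2+\tfrac\delta2\|r\|^2\le C(1+|w_\delta^o-\bar w|).$$

Hence $|w_\delta^o|\le C$, and $b\triangleq m(0)$ satisfies $\|b\|^2\le C/\delta$.

Since $\Pi b=0$, the series $z\triangleq-\mu\sum_{j\ge1}B^jb$ converges. It satisfies $z=B(z-\mu b)$ and $\|z\|^2\le C\mu^2/\delta\le C\mu\delta$. Put

$$\boldsymbol x_i=\boldsymbol e_i-z,\qquad\boldsymbol x=\boldsymbol x_{i-1},\qquad\boldsymbol f=\boldsymbol h-b,\qquad\boldsymbol\Delta=\boldsymbol y-\boldsymbol h.$$

Then $\boldsymbol x_i=B(\boldsymbol x-\mu(\boldsymbol f+\boldsymbol\Delta))$. For $\mu\le1/9$ we have $3\mu\le\delta$, so (15) gives

$$\begin{aligned}
-2\mu\langle\boldsymbol x,\boldsymbol\Delta\rangle+\tfrac32\mu^2\|\boldsymbol f+\boldsymbol\Delta\|^2&\le-\mu\delta\|\boldsymbol\Delta\|^2+2\mu\langle z-\mu\boldsymbol g,\boldsymbol\Delta\rangle+3\mu^2\|\boldsymbol f\|^2\\
&\le\frac\mu\delta\|z-\mu\boldsymbol g\|^2+3\mu^2\|\boldsymbol f\|^2.
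\end{aligned}$$

Because $\boldsymbol f=\boldsymbol g-\mathrm{col}\{\nabla J_k(w_\delta^o)\}$, the last line has conditional mean at most $C\mu^2(1+\|\boldsymbol x\|^2)$.

Next, $\mathbb E[\boldsymbol f\mid\mathcal F_{i-1}]=m(\boldsymbol x+z)-b$. Applying (18) to the map $m-b$, which vanishes at zero,

$$\langle\boldsymbol x,m(\boldsymbol x+z)-b\rangle\ge\lambda_L\|\boldsymbol x\|^2-C\|\boldsymbol x_\perp\|\|\boldsymbol x\|-\lambda_U\|\boldsymbol x\|\|z\|.$$

We insert both estimates into (11) and absorb $\|\boldsymbol x_\perp\|$ as before. Since $2\mu\lambda_U\|\boldsymbol x\|\|z\|\le\frac12\mu\lambda_L\|\boldsymbol x\|^2+C\mu^2$, the result is

$$\mathbb E[V(\boldsymbol x_i)\mid\mathcal F_{i-1}]\le V(\boldsymbol x)-\tfrac32\mu\lambda_L\|\boldsymbol x\|^2+C\mu^2(1+\|\boldsymbol x\|^2).$$

For small $\mu$, iterating as in Theorem 1 gives $\limsup_i\mathbb E\|\boldsymbol x_i\|^2=O(\mu)$. Together with $\|z\|^2=O(\mu)$, this proves (3).
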